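\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=red, urlcolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}[1]{\mathbb{R}^{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\sem}{\setminus}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Failure of Fatou's theorem by comparison]{A Comparison Proof of the Failure of
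Fatou's Theorem for $p$-harmonic Functions in Domains with Flat Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le k\le n-1$ and $p>\max(2,n-k)$. Akman, Lewis, and Vogel, extending a
theorem of Wolff, showed that Fatou's theorem fails for bounded $p$-harmonic
functions in $\rn{n}\sem\rn{k}$. We give a short proof of their theorem from the
comparison principle and explicit barriers. The main step is to show that periodic
boundary data can be changed at will outside a suitable set of small measure,
with little effect on the solution away from the boundary. No gap series, Martin
functions, or boundary Harnack inequalities are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec1}

A bounded harmonic function in a half-plane has vertical limits almost everywhere,
and these limits determine it. Wolff discovered that both assertions are false for
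the $p$-Laplace equation
\[
\mathcal{L}_p u:=\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0 .
\]

\begin{theorem}[{\cite[Theorem 1]{W}}]
\label{thm1.1}
Let $p>2$. Some bounded $p$-harmonic function in $\rn{2}_+$ has a vertical limit
at almost no point of $\mathbb{R}$, and some bounded positive $p$-harmonic function
in $\rn{2}_+$ has vertical limit $0$ at almost every point of $\mathbb{R}$.
\end{theorem}

Lewis \cite{L} treated the range $1<p<2$. Llorente, Manfredi, and Wu \cite{LMW}
adapted Wolff's construction to show that $p$-harmonic measure is not additive on
null sets. Akman, Lewis, and Vogel carried Theorem \ref{thm1.1} over to the disk in
\cite{ALV1}, and to the complement of a $k$-dimensional plane in $\rn{n}$ in
\cite{ALV2}. The latter result is the subject of this paper.

The proofs known to us all follow Wolff's scheme. One first finds a periodic
solution whose boundary mean differs from its limit at infinity. In \cite{ALV2}
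this is done with a Martin function and the boundary Harnack inequalities of
\cite{LLN,LN}. Next, energy estimates give an approximate superposition principle
for rapidly oscillating data. Finally one sums a gap series, using a maximal
inequality and stopping times to control its partial sums. We replace all three
steps by one application of a subsolution at a scale chosen by the pigeonhole
principle, followed by a cutoff construction.

\subsection{Definitions and Notations}
Throughout the paper
\begin{equation}
\label{1.1}
1\le k\le n-1,\qquad m=n-k,\qquad p>\max(2,m),\qquad \be=\frac{p-m}{p-1}\in(0,1].
\end{equation}
This covers exactly the two cases of \cite{ALV2}, namely $k\le n-2$, $p>n-k$, and
$k=n-1$, $p>2$. We write $x=(x',x'')\in\rn{k}\times\rn{m}$, identify $\rn{k}$ with
$\rn{k}\times\{0\}$, and put
\[
s=s(x)=|x''|,\qquad \Om=\rn{n}\sem\rn{k}=\{s>0\}.
\]
If $k=n-1$, then $\Om$ is the union of two half-spaces, and results for $\rn{n}_+$
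follow by restriction. The open ball with center $z$ and radius $r$ is $B(z,r)$,
and $d(x,E)$ is the distance from $x$ to $E$.

A continuous function $u\in W^{1,p}_{\rm loc}(O)$ is a \emph{$p$-subsolution} in the
open set $O$ if $\mathcal{L}_pu\ge0$ weakly, a \emph{$p$-supersolution} if
$\mathcal{L}_pu\le0$ weakly, and \emph{$p$-harmonic} if it is both.

Periodic will always mean $\mathbb{Z}^k$-periodic in $x'$. For a periodic Borel set
$E\subset\rn{k}$, let $|E|$ be the Lebesgue measure of $E\cap[0,1)^k$. Let $\cP$ be
the class of continuous periodic functions $f:\rn{k}\to[0,1]$. For $f\in\cP$ we
denote by $Hf$ the smallest non-negative continuous function on $\rn{n}$ which is
$p$-harmonic in $\Om$ and equals $f$ on $\rn{k}$ (see Lemma \ref{lem2.3}).

Our starting point is \cite[Theorem A]{ALV2}, whose case $k=n-1$ goes back to
Llorente, Manfredi, Troy, and Wu \cite{LMTW}. We reprove it by a shorter
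computation.

\begin{mytheorem}
\label{thmA}
For $\la>0$ let $w(x)=s^{\be}|x|^{-\be-\la}$, and put
\[
\la_1=\frac{k}{p-1},\qquad \la_2=\frac{\be\,(k+p-2)}{2p-m-2}.
\]
Then $w$ is a $p$-subsolution in $\Om$ if $\la\ge\max(\la_1,\la_2)$, and a
$p$-supersolution in $\Om$ if $\la\le\min(\la_1,\la_2)$. Moreover
$\max(\la_1,\la_2)<k$.
\end{mytheorem}

All we need from this is that $w$ is a subsolution for some $\la<k$. The new
ingredient is the following consequence.

\begin{mytheorem}
\label{thmB}
Given $f\in\cP$ and $\ep\in(0,1)$, there is a closed periodic set $F\subset\rn{k}$
with $|F|<\ep$ such that
\[
|Hg-Hf|\le\ep\ \mbox{ on }\{s\ge\ep\}\qquad
\mbox{whenever $g\in\cP$ and $g=f$ on $F$.}
\]
\end{mytheorem}

The reason is easy to describe. By Theorem \ref{thmA}, matching the data on an
array of small balls of density about $t^k$ removes a proportion about $t^\la$ of
the discrepancy between the two solutions. So about $t^{-\la}$ arrays, placed at
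different scales, remove most of it. Their total measure is about $t^{k-\la}$,
which is small.

Repeated use of Theorem \ref{thmB} gives the main theorem.

\begin{mytheorem}
\label{thmC}
Assume \eqref{1.1}. There exist $p$-harmonic functions $u,v$ in $\Om$ with
$0\le u\le1$ and $0<v\le1$, a Borel set $D_1\subset\rn{k}$, and a closed set
$D_2\subset\rn{k}$, such that $\mathcal{H}^k(D_1)=\mathcal{H}^k(D_2)=0$ and the
following hold.
\begin{itemize}
\item[$(a)$] If $x'\in\rn{k}\sem D_1$, and $\zeta:\rn{m}\sem\{0\}\to\rn{m}\sem\{0\}$
is continuous with $\zeta(x'')\to0$ as $x''\to0$, then
\[
\liminf_{x''\to0}u(x',\zeta(x''))=0\quad\mbox{and}\quad
\limsup_{x''\to0}u(x',\zeta(x''))=1 .
\]
\item[$(b)$] If $z\in\rn{k}\sem D_2$, then $v(x)\to0$ as $x\to z$, $x\in\Om$.
\end{itemize}
If $k=n-1$, the same is true in $\rn{n}_+$, with $x''=x_n>0$ and
$\zeta:(0,\infty)\to(0,\infty)$.
\end{mytheorem}

\begin{remark}
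Theorem \ref{thmC} contains Theorem \ref{thm1.1} and both cases of
\cite[Theorem C]{ALV2}. It is slightly stronger, since $u$ oscillates over its whole
range, $D_2$ is closed, and the limit in $(b)$ is unrestricted.
\end{remark}

\begin{remark}
The idea that the inequality $\la<k$ should be responsible for the failure of
Fatou's theorem is due to Akman, Lewis, and Vogel \cite{ALV1,ALV2}, who used it to
produce Wolff's periodic solution. Lemma \ref{lem4.1} is a local form of the lower
bound for the $p$-harmonic measure of a small ball in \cite{LMTW,ALV2}; see
\cite{Ll} for recent estimates of this kind. From \cite{W} we keep the plan of
modifying the data at ever finer scales with summable interior errors.
\end{remark}

Section \ref{sec2} contains the standard facts that we quote, a boundary estimate,
and the construction of $Hf$. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are
proved in sections \ref{sec3}, \ref{sec4}, and \ref{sec5}. In section \ref{sec6} we
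recover the periodic solution of \cite[Theorem B]{ALV2} as a by-product.

\section{Basic Estimates for $p$-harmonic Functions}
\label{sec2}

The letter $c$ denotes a constant depending only on $p,n,k$. Subsolutions and
supersolutions are preserved by translations, rotations, and dilations of the
variable, by adding constants, and by multiplying by positive constants. A change
of sign interchanges them. Apart from this, the proofs of Theorems
\ref{thmA}--\ref{thmC} use only the following textbook facts, for which see
\cite[Chapters 3, 6, 7, and 9]{HKM}.

\begin{lemma}
\label{lem2.1}
Let $O\subset\rn{n}$ be open.
\begin{itemize}
\item[$(a)$] If $O$ is bounded, $h_1,h_2\in C(\bar O)$ are respectively a
$p$-subsolution and a $p$-supersolution in $O$, and $h_1\le h_2$ on $\partial O$,
then $h_1\le h_2$ in $O$.
\item[$(b)$] If a uniformly bounded sequence of $p$-harmonic functions in $O$
converges monotonically or locally uniformly, then its limit is $p$-harmonic.
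\item[$(c)$] A non-negative $p$-harmonic function is either positive or identically
zero on each component of $O$.
\item[$(d)$] Suppose that $O$ is bounded and that each $z\in\partial O$ has a
barrier, that is, a $p$-supersolution in $O$ which is continuous on $\bar O$, zero at
$z$, and positive on $\bar O\sem\{z\}$. Then each continuous function on
$\partial O$ has a continuous extension to $\bar O$ which is $p$-harmonic in $O$.
\end{itemize}
\end{lemma}

We also need the usual continuity estimate at $\rn{k}$. Put $\al=\be/2$.

\begin{lemma}
\label{lem2.2}
The function $\phi(x)=s^\al+|x'|^2$ is a $p$-supersolution in $\Om\cap B(0,r_*)$
for some $r_*=r_*(p,n,k)\in(0,1)$. Consequently, if $z\in\rn{k}$ and
$h:\bar B(z,r)\to[0,1]$ is continuous, and $p$-harmonic in $\Om\cap B(z,r)$, then
\begin{equation}
\label{2.1}
|h(x)-h(z)|\le\max_{\rn{k}\cap\bar B(z,r)}|h-h(z)|+c\Big(\frac{|x-z|}{r}\Big)^{\al}
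\quad\mbox{for }x\in\bar B(z,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\nu',\nu'')=\nabla\phi/|\nabla\phi|$. Then $\nu''$ is parallel to $x''$, and
$|\nu''|\to1$ as $x\to0$ in $\Om$ because $\al<1$. Thus, as $x\to0$,
\begin{align*}
|\nabla\phi|^{2-p}\mathcal{L}_p\phi
&=2k+2(p-2)|\nu'|^2+\al s^{\al-2}\big[\al+m-2+(p-2)(\al-1)|\nu''|^2\big]\\
&=\al s^{\al-2}\big[(p-1)(\al-\be)+o(1)\big],
\end{align*}
which is negative near $0$. Let $\omega$ be the maximum in \eqref{2.1}. Lemma
\ref{lem2.1} $(a)$ in $\Om\cap B(z,r)$ gives
\[
\pm(h(x)-h(z))\le\omega+\frac{\phi(r_*(x-z)/r)}{\min_{\partial B(0,r_*)}\phi},
\]
and \eqref{2.1} follows since $\phi(y)\le2|y|^\al$ for $|y|\le1$.
\end{proof}

\begin{lemma}
\label{lem2.3}
For each $f\in\cP$ there is a continuous function $Hf:\rn{n}\to[0,1]$, $p$-harmonic
in $\Om$ and equal to $f$ on $\rn{k}$, with the following properties.
\begin{itemize}
\item[$(a)$] $Hf(x)-f(z)\to0$ as $|x-z|\to0$, uniformly in $z\in\rn{k}$.
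\item[$(b)$] Let $h\ge0$ be continuous on $\rn{n}$ and $p$-harmonic in $\Om$, and let
$\de\ge0$. If $Hf\le h$ on $\{s=\de\}$, then $Hf\le h$ on $\{s\ge\de\}$.
\end{itemize}
In particular, $f\le g$ implies $Hf\le Hg$, and for all $f,g\in\cP$ and $\de\ge0$,
\begin{equation}
\label{2.2}
\sup_{\{s\ge\de\}}|Hg-Hf|=\sup_{\{s=\de\}}|Hg-Hf| .
\end{equation}
\end{lemma}

\begin{proof}
Each boundary point $z$ of $\Om\cap B(0,R)$ has a barrier: take $\lan z,z-x\ran$ if
$|z|=R$, and $\phi(r_*(x-z)/(3R))$ if $z\in\rn{k}$. Let $h_R$ be the $p$-harmonic
function in $\Om\cap B(0,R)$ with boundary values $f(x')\min(1,R-|x|)$. By comparison,
$0\le h_R\le1$ and $h_R$ increases with $R$. The limit $Hf$ is $p$-harmonic in $\Om$,
equals $f$ on $\rn{k}$, and inherits \eqref{2.1} from the functions $h_R$. Since $f$
is uniformly continuous, \eqref{2.1} with $r=|x-z|^{1/2}$ gives $(a)$, and hence
continuity on $\rn{n}$.

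In $(b)$ we have $h_R\le h$ on the boundary of $\{s>\de\}\cap B(0,R)$, because $h_R$
vanishes on $\partial B(0,R)$. So $h_R\le h$ in this set, and we let $R\to\infty$.
Monotonicity is the case $\de=0$, $h=Hg$. For \eqref{2.2}, let $\eta$ be its right
side and apply $(b)$ to the pairs $Hf,\ Hg+\eta$ and $Hg,\ Hf+\eta$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
\label{sec3}

Put $\ga=\be+\la$, $\tau=s^2/|x|^2\in(0,1]$, and $\ell=\log w=\be\log s-\ga\log|x|$.
We have
\[
|\nabla\log s|^2=s^{-2},\qquad
\lan\nabla\log s,\nabla\log|x|\ran=|\nabla\log|x||^2=\tau s^{-2},
\]
and $\nabla\tau=2\tau(\nabla\log s-\nabla\log|x|)$. It follows that
\begin{equation}
\label{3.1}
\begin{split}
s^2|\nabla\ell|^2&=\be^2+(\la-\be)\ga\tau=\be^2(1-\tau)+\la^2\tau=:N>0,\\
s^2\lan\nabla\ell,\nabla\log s\ran&=\be-\ga\tau,\\
s^2\lan\nabla\ell,\nabla\tau\ran&=2\be\tau(1-\tau),\\
s^2\Delta\ell&=(m-2)\be-(n-2)\ga\tau .
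\end{split}
\end{equation}
Since $\nabla w=w\nabla\ell$, we have $\mathcal{L}_pw=w|\nabla w|^{p-2}J$, where
\[
J=\Delta\ell+(p-1)|\nabla\ell|^2+(p-2)\lan\nabla\ell,\nabla\log|\nabla\ell|\ran .
\]
Insert $\log|\nabla\ell|=\frac12\log N-\log s$ and use \eqref{3.1}. The terms of
$s^2J$ without the factor $\ga\tau$ add up to $\be[(p-1)\be-(p-m)]=0$, and what
remains is
\[
s^2J=\ga\tau\left[(p-1)\la-k+(p-2)\Big(\frac{\la}{\be}-1\Big)
\frac{\be^2(1-\tau)}{N}\right].
\]
As $0\le\be^2(1-\tau)/N\le1$, the bracket lies between
\[
(p-1)\la-k\qquad\mbox{and}\qquad(p-1)\la-k+(p-2)(\la/\be-1).
\]
These are increasing functions of $\la$ which vanish at $\la_1$ and $\la_2$
respectively. This gives the two assertions about $w$. At $\la=k$ both functions are
at least $(p-2)k>0$, because $\be\le1\le k$. Hence $\la_1,\la_2<k$. \qed

\section{Proof of Theorem \ref{thmB}}
\label{sec4}

Fix $\la<k$ for which $w$ is a $p$-subsolution, and put
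\[
T=\{x:|x'|\le\sqrt k,\ s=1\},\qquad \kappa=\tfrac12\min_Tw,\qquad L=\kappa^{-1/\la}.
\]
The translates of $T$ by $\mathbb{Z}^k$ cover $\{s=1\}$. Since $w\le|x|^{-\la}$, we
have $0<\kappa<1<L$ and $T\subset\bar B(0,L)$.

\begin{lemma}
\label{lem4.1}
Let $0<t<1$ and $0<\rho^\be\le\kappa t^{\be+\la}$. Let $h$ be continuous on $\rn{n}$
and $p$-harmonic in $\Om$. Suppose that $a\le b$ and
\[
|h|\le a\ \mbox{ on }\bar B(0,t),\qquad
|h|\le b\ \mbox{ on }\bar B(0,L)\cap\{s\ge\rho\}.
\]
Then $|h|\le b-\kappa t^\la(b-a)$ on $T$.
\end{lemma}

\begin{proof}
Let $O=\{x:|x|>t,\ w(x)>\kappa\}$. On $\bar O$ we have $|x|\le L$ and
$s^\be\ge\kappa t^{\be+\la}$. Thus $\bar O$ is a compact subset of $\Om$ on which
$|h|\le b$. At a point of $\partial O$, either $w=\kappa$, or else $|x|=t$, in which
case $t^\la w\le1$ and $|h|\le a$. In both cases
\[
(b-a)\,t^\la(w-\kappa)\le b\pm h .
\]
By comparison this holds throughout $O$. Finally, $T\subset O$ and
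$w-\kappa\ge\kappa$ on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It is enough to prove the theorem with the bound $5\ep$ for $|Hg-Hf|$, since we may
then replace $\ep$ by $\ep/5$.

We first define $F$. Take $A\ge1$ with $cA^{-\al}\le\ep$, where $c$ is the constant
in \eqref{2.1}. For $0<t<1/A$ put
\[
\theta=\kappa t^\la,\qquad M=\lceil1/(\ep\theta)\rceil .
\]
Since $\la<k$, we can fix $t$ so small that $M(2At)^k<\ep$. Next choose $\rho<1$ as
in Lemma \ref{lem4.1}, with $1/\rho$ an integer. By Lemma \ref{lem2.3} $(a)$ there is
$\de_0\in(0,\ep)$, with $1/\de_0$ an integer, such that
\begin{equation}
\label{4.1}
|Hf(x)-f(z)|\le\ep\theta\quad\mbox{whenever }z\in\rn{k}\mbox{ and }|x-z|\le L\de_0 .
\end{equation}
Let $\de_j=\rho^j\de_0$ and
\[
F=\bigcup_{j=0}^{M-1}\{x'\in\rn{k}:d(x',\de_j\mathbb{Z}^k)\le At\de_j\}.
\]
This set is closed and periodic, and $|F|\le M(2At)^k<\ep$.

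Now suppose that $g\in\cP$ equals $f$ on $F$, and put
\[
\eta_j=\sup_{\{s\ge\de_j\}}|Hg-Hf| .
\]
Since $0\le\eta_0\le\eta_1\le\dots\le\eta_M\le1$, there is an index $j<M$ with
\begin{equation}
\label{4.2}
\eta_{j+1}-\eta_j\le1/M\le\ep\theta .
\end{equation}
Fix this $j$ and set $b=\eta_{j+1}+\ep\theta$. As $\eta_0\le b$ and $\de_0<\ep$, it
suffices to show that $b\le5\ep$. We may assume that $b\ge2\ep$.

Let $z\in\de_j\mathbb{Z}^k$ and $h(x)=Hg(z+\de_jx)-f(z)$. From \eqref{4.1} and the
definition of $\eta_{j+1}$ we get
\[
|h|\le b\quad\mbox{on }\bar B(0,L)\cap\{s\ge\rho\}.
\]
On $\rn{k}\cap\bar B(z,At\de_j)$ we have $g=f$, and so $|g-g(z)|\le\ep$ there by
\eqref{4.1}. Thus \eqref{2.1}, applied to $Hg$ with $r=At\de_j$, gives
\[
|h|\le\ep+cA^{-\al}\le2\ep\quad\mbox{on }\bar B(0,t).
\]
Lemma \ref{lem4.1} now shows that $|h|\le b-\theta(b-2\ep)$ on $T$. Using \eqref{4.1}
once more, we obtain
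\[
|Hg-Hf|\le b-\theta(b-2\ep)+\ep\theta\quad\mbox{on }z+\de_jT .
\]
As $z$ varies, these sets cover $\{s=\de_j\}$. Therefore \eqref{4.2} and \eqref{2.2}
yield
\[
b-2\ep\theta\le\eta_j\le b-\theta(b-2\ep)+\ep\theta ,
\]
which says that $b\le5\ep$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}
\label{sec5}

Both functions come from the same construction. Let $(a_j)_{j\ge0}$ be a sequence of
zeros and ones, and let $f_0\equiv1$. Suppose that $f_j\in\cP$ has been defined. By
Lemma \ref{lem2.3} $(a)$ we can choose $s_j\in(0,2^{-j-3})$, with $s_j<s_{j-1}$ if
$j\ge1$, so that
\begin{equation}
\label{5.1}
|Hf_j(x)-f_j(x')|\le2^{-j-3}\quad\mbox{on }\{s=s_j\}.
\end{equation}
Let $F_j$ be the set given by Theorem \ref{thmB} for $f=f_j$ and $\ep=s_j$. Since
$F_j$ is closed and periodic, there is $d_j>0$ such that
$K_j=\{x'\in\rn{k}:d(x',F_j)\le d_j\}$ satisfies $|K_j|<2^{-j}$. Define
\[
\varphi_j=\max\big(0,\,1-d(\cdot,F_j)/d_j\big),\qquad
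f_{j+1}=\varphi_jf_j+(1-\varphi_j)a_j .
\]
Then $f_{j+1}\in\cP$, $f_{j+1}=f_j$ on $F_j$, and
\begin{equation}
\label{5.2}
f_{j+1}=a_j\quad\mbox{on }\rn{k}\sem K_j .
\end{equation}
By Theorem \ref{thmB}, $|Hf_{j+1}-Hf_j|\le2^{-j-3}$ on $\{s\ge s_j\}$. Hence $Hf_j$
converges locally uniformly in $\Om$ to a $p$-harmonic function $U$ with
$0\le U\le1$, and $|U-Hf_j|\le2^{-j-2}$ on $\{s\ge s_j\}$. Together with \eqref{5.1}
this gives
\begin{equation}
\label{5.3}
|U(x)-f_j(x')|\le2^{-j-1}\quad\mbox{on }\{s=s_j\},\qquad j=0,1,\dots
\end{equation}

To prove $(a)$, let $a_j$ alternate between $0$ and $1$, and put $u=U$ and
$D_1=\bigcap_i\bigcup_{j\ge i}K_j$. This Borel set has measure zero because
$\sum|K_j|<\infty$. If $x'\notin D_1$, then by \eqref{5.2} and \eqref{5.3}, for all
large $j$,
\begin{equation}
\label{5.4}
|u(x',x'')-a_j|\le2^{-j-2}\quad\mbox{whenever }|x''|=s_{j+1}.
\end{equation}
Given $\zeta$, let $e=(0,\dots,0,1)\in\rn{m}$. The function $r\mapsto|\zeta(re)|$ is
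continuous and positive on $(0,1]$, and tends to $0$ as $r\to0$. So for large $j$ it
takes the value $s_{j+1}$ at some $r_j\in(0,1]$, and necessarily $r_j\to0$. By
\eqref{5.4}, $u(x',\zeta(r_je))-a_j\to0$. This proves $(a)$, also in the half-space
case.

To prove $(b)$, run the construction with $a_j=0$ for all $j$, and put $v=U$ and
$D_2=\bigcap_jK_j$. This set is closed and has measure zero. By \eqref{5.3} with
$j=0$, we have $v\ge1/2$ on $\{s=s_0\}$, so $v>0$ in $\Om$ by Lemma \ref{lem2.1}
$(c)$. The sequence $(f_j)$ is now decreasing, and so $v\le Hf_{j+1}$ for every $j$.
If $z\in\rn{k}\sem D_2$, choose $j$ with $z\notin K_j$. Then by \eqref{5.2},
\[
0<v(x)\le Hf_{j+1}(x)\to f_{j+1}(z)=0\quad\mbox{as }x\to z .
\]
The proof of Theorem \ref{thmC} is complete. \qed

\section{Final Remarks}
\label{sec6}

We made no use of a periodic solution of Wolff's type. For completeness we note that
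its existence, which is \cite[Theorem B]{ALV2}, also follows from Theorem \ref{thmB}.
Here we use one more standard fact, the interior H\"older estimate
\cite[Chapter 6]{HKM}: there is $\al'=\al'(p,n)>0$ such that if $0\le h\le1$ is
$p$-harmonic in $B(y,R)$, then $|h(x)-h(y)|\le c(|x-y|/R)^{\al'}$ in $B(y,R)$.

\begin{corollary}
There is a continuous periodic function $\Psi$ on $\rn{n}$, $p$-harmonic in $\Om$ and
Lipschitz on $\rn{k}$, such that $\Psi\to0$ uniformly as $s\to\infty$,
\[
\int_{[0,1]^k\times\rn{m}}|\nabla\Psi|^p\,dx<\infty,\qquad\mbox{and}\qquad
\int_Q\Psi(x',0)\,dx'\ne0
\]
for every cube $Q\subset\rn{k}$, parallel to the axes, of side $1/2$ or $1$.
\end{corollary}

\begin{proof}
Letting $r\to\infty$ in \eqref{2.1} shows that $H1\equiv1$. Let $\ep=2^{-k-2}$.
Theorem \ref{thmB} with $f\equiv1$, and a cutoff as in section \ref{sec5}, give a
Lipschitz function $g\in\cP$ with $|\{g>0\}|<\ep$ such that $h=Hg\ge1-\ep$ on
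$\{s\ge\ep\}$. By minimality, $h$ is periodic and depends only on $x'$ and $s$. So the
H\"older estimate shows that the oscillation of $h$ on $\{s=R\}$ tends to $0$ as
$R\to\infty$. Also $\max_{\{s=R\}}h$ is nonincreasing in $R$, by Lemma \ref{lem2.3}
$(b)$. Hence $h$ tends uniformly to a constant $\xi\ge1-\ep$. Put $\Psi=h-\xi$. Its
integral over $Q$ is at most $\ep-(1-\ep)2^{-k}<0$.

It remains to bound the energy. We integrate over $(\rn{k}/\mathbb{Z}^k)\times\rn{m}$.
Let $G=g(x')\max(0,1-s)$, and let $\psi=\psi(s)\in[0,1]$ equal $1$ for $s\le R$ and
$0$ for $s\ge2R$, with $|\nabla\psi|\le1/R$. For $\mu>0$ the function
$\psi^p\,\mathrm{sign}(h-G)\max(0,|h-G|-\mu)$ vanishes near $\rn{k}$, so it is an
admissible test function for $h$. Testing and using Young's inequality, we get
\[
\int_{\{|h-G|>\mu\}}\psi^p|\nabla h|^p\,dx\le c\int|\nabla G|^p\,dx+cR^{m-p}.
\]
Let $\mu\to0$ and then $R\to\infty$. Since $p>m$, and $\nabla h=\nabla G$ almost
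everywhere on $\{h=G\}$, the energy is finite.
\end{proof}

Our argument needs a subsolution with $\la<k$, so it does not give the result of
\cite{L} for $1<p<2$. We have also not pursued the extensions to
$\mathcal{A}$-harmonic functions in \cite[section 6]{ALV2}.

\begin{thebibliography}{LMTW19}

\bibitem[ALV22a]{ALV1}
M.~Akman, J.~Lewis, and A.~Vogel, \emph{On a theorem of Wolff revisited},
J. Anal. Math. \textbf{146} (2022), no.~2, 487--530.

\bibitem[ALV22b]{ALV2}
M.~Akman, J.~Lewis, and A.~Vogel, \emph{Failure of Fatou type theorems for solutions
to PDE of $p$-Laplace type in domains with flat boundaries}, Comm. Partial
Differential Equations \textbf{47} (2022), no.~7, 1457--1503. Statements are
numbered as in arXiv:2109.04952.

\bibitem[HKM06]{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of
degenerate elliptic equations}, Dover Publications, 2006.

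\bibitem[Lew88]{L}
J.~L. Lewis, \emph{Note on a theorem of Wolff}, Holomorphic functions and moduli,
Vol.~I, Math. Sci. Res. Inst. Publ., vol.~10, Springer, New York, 1988, pp.~93--100.

\bibitem[LLN08]{LLN}
J.~L. Lewis, N.~Lundstr\"om, and K.~Nystr\"om, \emph{Boundary Harnack inequalities
for operators of $p$-Laplace type in Reifenberg flat domains}, Proc. Sympos. Pure
Math., vol.~79, Amer. Math. Soc., Providence, RI, 2008, pp.~229--266.

\bibitem[Llo26]{Ll}
J.~G. Llorente, \emph{A note on $p$-harmonic measure}, arXiv:2609.12176 (2026).

\bibitem[LMTW19]{LMTW}
J.~G. Llorente, J.~J. Manfredi, W.~C. Troy, and J.-M. Wu, \emph{On $p$-harmonic
measures in half-spaces}, Ann. Mat. Pura Appl. (4) \textbf{198} (2019), no.~4,
1381--1405.

\bibitem[LMW05]{LMW}
J.~G. Llorente, J.~J. Manfredi, and J.-M. Wu, \emph{$p$-harmonic measure is not
additive on null sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005),
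no.~2, 357--373.

\bibitem[LN18]{LN}
J.~Lewis and K.~Nystr\"om, \emph{Quasi-linear PDEs and low-dimensional sets},
J. Eur. Math. Soc. \textbf{20} (2018), no.~7, 1689--1746.

\bibitem[Wol07]{W}
T.~H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math.
\textbf{102} (2007), 371--394. Paper completed by J.~Garnett and J.-M.~Wu.

\end{thebibliography}

\end{document}
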